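# The sharp modulus of continuity for Luzin's condition (N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauranen and Koskela proved that a mapping in $W^{1,n}(\mathbb B^n)$ sends the unit sphere to an $\mathcal H^n$-null set if it has a sufficiently regular modulus of continuity $\psi$ with $\int_0|\log\psi(r)/\log r|^n\,dr/r=\infty$. We prove that this divergence condition, with no regularity assumption on $\psi$, is necessary and sufficient for *all* null sets to have null images. More generally, for every prescribed distribution of the gradient we determine exactly which moduli of continuity imply Luzin's condition (N). This closes the gap left open by Koskela, Malý and Zürcher.

## 1. Introduction

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be open, and let $f:\Omega\to\mathbb R^m$ be continuous. The mapping $f$ satisfies *condition (N)* if $\mathcal H^n(f(E))=0$ whenever $|E|=0$.

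A *modulus* is any nondecreasing function $\psi:(0,\infty)\to(0,\infty)$ with $\psi(0+)=0$. We say that $f$ *has modulus* $\psi$ if $|f(x)-f(z)|\le\psi(|x-z|)$ for $x\ne z$. We write $|Df|$ for the operator norm, and
$$\ell_\psi(r)=\log^+\frac1{\psi(r)},\qquad \omega_f(x,r)=\sup_{|z-x|\le r}|f(z)-f(x)|.$$

### Known results

*General null sets.* Continuous $W^{1,n}$ mappings can fail (N). Malý and Martio [MM] proved that Hölder continuous ones satisfy it, and Zapadinskaya [Z] extended this to a metric setting. Kauhanen, Koskela and Malý [KKM] proved that no modulus is needed when $|Df|$ lies in the Lorentz space $L^{n,1}$.

The best intermediate result I know is due to Koskela, Malý and Zürcher [KMZ]. Suppose that
$$\int_\Omega|Df|^n\log^\lambda(e+|Df|)\,dx<\infty,\tag{1}$$
where $0\le\lambda<n-1$, and that $f$ has modulus $\exp(-\gamma\log^\alpha(1/r))$ for small $r$, where $\gamma>0$. They proved (N) for $\alpha=\frac{n-1-\lambda}{n-1}$ and gave counterexamples for $\alpha<\frac{n-1-\lambda}{n}$. They left open whether the theorem or the example can be improved. There is a similar gap for $\lambda=n-1$. For $W^{1,n}$ itself, their positive result requires a Hölder modulus.

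*The sphere.* Kauranen and Koskela [KK, Theorem 1.1] proved that $\mathcal H^n(f(\partial\mathbb B^n))=0$ if $f\in W^{1,n}(\mathbb B^n;\mathbb R^m)$ has an "allowable" modulus $\psi$ with
$$\int_0\left|\frac{\log\psi(r)}{\log r}\right|^n\frac{dr}r=\infty.\tag{2}$$
Allowability consists of smoothness, monotonicity and doubling assumptions. For planar conformal maps, the result and its sharpness are due to Jones and Makarov [JM]. See [KKZ] for related work on space-filling curves.

### New results

**Theorem 1.** *For an arbitrary modulus $\psi$, the following are equivalent.*

- (a) *Condition (2) holds.*
- (b) *For all $\Omega$ and $m$, every $f\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^m)$ with modulus $\psi$ satisfies (N).*
- (c) *Every $f\in W^{1,n}(\mathbb B^n;\mathbb R^n)$ with modulus $\psi$ on $\overline{\mathbb B^n}$ satisfies $\mathcal H^n(f(\partial\mathbb B^n))=0$.*

The positive part follows from an inequality. For a measurable function $g\ge0$ and $0<r\le1$, put
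$$\Lambda_g(r)=\int_1^{1/r}|\{g>t\}|^{1/n}\,dt,\qquad \Gamma(g,\psi)=\liminf_{r\to0}\frac{\Lambda_g(r)}{\ell_\psi(r)}.$$
Thus $\Lambda_g$ is a truncated $L^{n,1}$ norm.

**Theorem 2.** *Let $f\in W^{1,1}_{\rm loc}(\Omega;\mathbb R^m)$ be continuous with $|Df|\in L^n(\Omega)$. Let $E\subset\Omega$ be a null set, and let $\psi$ be a modulus with $\omega_f(x,r)\le\psi(r)$ for all $x\in E$ and $r>0$. Then*
$$\mathcal H^n(f(E))\le C_n\,\Gamma(|Df|,\psi)^n.$$

This bound is attained up to a dimensional constant (Section 5). It leads to a complete classification.

**Theorem 3.** *Let $0\le g\in L^1(\mathbb R^n)$ and let $\psi$ be a modulus. Consider, for all $\Omega$ and $m$, the mappings $f\in W^{1,1}_{\rm loc}(\Omega;\mathbb R^m)$ with modulus $\psi$ such that*
$$|\{|Df|>t\}|\le|\{g>t\}|\quad\text{for all }t>0.\tag{3}$$
*All of them satisfy (N) if and only if at least one of the following holds:*

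- (i) *$g\in L^n$ and $\Gamma(g,\psi)=0$;*
- (ii) *$\liminf_{r\to0}\psi(r)/r<\infty$.*

In Orlicz and Lorentz scales, the criterion becomes an integral test.

**Theorem 4.** *Let $1<q\le n$, and let $w:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing. Suppose that $\sigma(s)=1+\int_0^sw^{-1/(q-1)}$ is unbounded. All $W^{1,n}$ mappings with modulus $\psi$ and*
$$\int_1^\infty\big(t\,|\{|Df|>t\}|^{1/n}\big)^q\,w(\log t)\,\frac{dt}t<\infty\tag{4}$$
*satisfy (N) if and only if*
$$\int_0^\infty\left(\frac{\ell_\psi(e^{-s})}{\sigma(s)}\right)^q\sigma'(s)\,ds=\infty.\tag{5}$$
*If (5) fails, one such mapping $\mathbb R^n\to\mathbb R^n$ sends a Cantor subset of $\partial\mathbb B^n$ onto a cube.*

Taking $q=n$ and $w=(1+s)^\lambda$, or taking $w=1$, gives the following exact conditions.

| Assumption on $Df$ | Necessary and sufficient condition on $\psi$ |
|---|---|
| (1) with $0\le\lambda<n-1$ | $\int^\infty \ell_\psi(e^{-s})^n\,s^{\lambda-n}\,ds=\infty$ |
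| (1) with $\lambda=n-1$ | $\int^\infty \ell_\psi(e^{-s})^n\,(\log s)^{-n}\,ds/s=\infty$ |
| $Df\in L^{n,q}$ with $1<q\le n$ | $\int^\infty \ell_\psi(e^{-s})^q\,s^{-q}\,ds=\infty$ |

In particular, the answer to the problem of [KMZ] is that (N) is guaranteed exactly when $\alpha\ge\frac{n-1-\lambda}{n}$. For $\lambda=n-1$ and the modulus $\exp(-\gamma(\log\log(1/r))^\alpha)$, the exact range is $\alpha\ge\frac{n-1}n$.

Finally, (2) is needed only pointwise, with no uniformity.

**Theorem 5.** *Let $f\in W^{1,n}_{\rm loc}(\Omega;\mathbb R^m)$ be continuous and let $E\subset\Omega$ be a null set. If*
$$\int_0^{1/2}\left(\frac{\log^+(1/\omega_f(x,r))}{\log(1/r)}\right)^n\frac{dr}r=\infty\tag{6}$$
*for every $x\in E$, then $\mathcal H^n(f(E))=0$.*

Theorems 2 and 5 are deduced from a result for mappings between metric spaces, Theorem 6 below.

**Method.** From [KK] we take two ideas: approaching image points along chains of centres with $n$-summable radii, and using weighted covers. In [KK] the chains come from the Whitney decomposition of the ball, which has no useful analogue for a general null set. Our chains instead pass through successive level sets of the maximal function, the sets used in the classical Lipschitz truncation method. The relative length of each step obeys a weak $L^n$ estimate on the target, and these estimates can be added because $n>1$.

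## 2. The metric setting

We use unnormalised Hausdorff measure. The volume of the unit ball is $\alpha_n$, and $C_n,c_n$ denote positive constants depending only on $n$. Since $\mathcal H^n$ is Borel regular, it is continuous along increasing unions of arbitrary sets.

For a subset $A$ of a metric space, let
$$\mathcal C_\delta(A)=\inf\Big\{\sum_ic_i(\operatorname{diam}A_i)^n:\ c_i\ge0,\ \operatorname{diam}A_i\le\delta,\ \sum_ic_i\mathbf 1_{A_i}\ge\mathbf 1_A\Big\},$$
where the families are countable. We use the theorem of Federer and Davies that weighted and ordinary Hausdorff measures agree: for every subset $A$ of every metric space,
$$\mathcal H^n(A)=\lim_{\delta\to0}\mathcal C_\delta(A).\tag{7}$$
This is [EH, Theorem 1.5] applied to $\mathbf 1_A$.

**Setting (S).** Here $n>1$ may be any real number. The space $(X,d)$ is compact and carries a finite Borel measure $\mu$. There are $\kappa,r_0>0$ with
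$$\mu(B(x,r))\ge\kappa r^n\qquad(x\in X,\ 0<r\le r_0).$$
The mapping $f:X\to Y$ is continuous, and $Y$ is any metric space. A Borel function $g:X\to[0,\infty]$ in $L^n(\mu)$ satisfies
$$d_Y(f(x),f(z))\le d(x,z)\,(g(x)+g(z))\qquad(x\ne z).$$
Thus $g$ is a Hajłasz gradient of $f$ [H]. We define $\Lambda_g$ and $\Gamma(g,\psi)$ using $\mu$.

**Theorem 6.** *In setting (S), let $\mu(E)=0$.*

- (a) *If $\psi$ is a modulus and $\omega_f(x,r)\le\psi(r)$ for all $x\in E$ and $r>0$, then $\mathcal H^n(f(E))\le C_n\kappa^{-1}\Gamma(g,\psi)^n$.*
- (b) *If (6) holds at every $x\in E$, then $\mathcal H^n(f(E))=0$.*

**Deduction of Theorems 2 and 5.** Theorem 5 is local, so in both cases we may assume that $h=|Df|\mathbf 1_\Omega\in L^n(\mathbb R^n)$. By exhaustion, we may assume that $E$ lies in a compact set $K\subset\Omega$.

Choose $\rho>0$ with $10\rho<\operatorname{dist}(K,\mathbb R^n\setminus\Omega)$. Let $X$ be the closed $\rho$-neighbourhood of $K$, with Lebesgue measure. It is a union of balls of radius $\rho$, so we may take $\kappa=2^{-n}\alpha_n$ and $r_0=\rho$.

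Let $M$ be the Hardy–Littlewood maximal operator. The standard pointwise Sobolev inequality (see [H]) gives
$$|f(x)-f(z)|\le C_n|x-z|\,(Mh(x)+Mh(z))\qquad(x,z\in X,\ 0<|x-z|\le\rho).$$
It holds at all Lebesgue points, hence everywhere. Applying the scalar inequality to $\langle f,\xi\rangle$ for unit vectors $\xi$ shows that the constant is independent of $m$. So (S) holds with $g=\max\{C_nMh,\ \rho^{-1}\operatorname{diam}f(X)\}$.

It remains to show that $\Gamma(g,\psi)\le C_n\Gamma(h,\psi)$. Put $D(t)=|\{h>t\}|^{1/n}$, so that $D(t)\le\|h\|_n/t$. The weak type estimate $|\{Mh>2t\}|\le C_nt^{-1}\int_{\{h>t\}}h$ gives
$$|\{Mh>2t\}|^{1/n}\le C_n\sum_{i\ge0}2^{i/n}D(2^it).$$
Moreover,
$$\int_1^{1/r}D(2^it)\,dt\le2^{-i}\int_1^{2^i/r}D(t)\,dt\le2^{-i}\big(\Lambda_h(r)+i\|h\|_n\big).$$
Summing over $i$ and rescaling $t$, we obtain $\Lambda_g(r)\le C_n\Lambda_h(r)+O(1)$ as $r\to0$. Since $\ell_\psi(r)\to\infty$, the claim follows. ∎

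## 3. Chains

**Lemma 7.** *In setting (S) there are an integer $s_0\ge1$, disjoint countable index sets $V_s$ for $s\ge s_0$, points $p_v\in Y$ and numbers $b_v>0$ for $v\in V_s$, and a set $X'\subset X$, with the following properties.*

(i) *The numbers $\varepsilon_s=(\sum_{v\in V_s}b_v^n)^{1/n}$ satisfy*
$$\sum_s\varepsilon_s^n<\infty,\qquad\sum_{s=s_0}^N\varepsilon_s\le720\,\kappa^{-1/n}\Lambda_g(2^{-N}).$$

(ii) *If $\mu(E)=0$, then $\mathcal H^n(f(E\setminus X'))=0$.*

(iii) *For each $x\in X'$ there are $v_s=v_s(x)\in V_s$ such that $d_s=d_Y(f(x),p_{v_s})$ satisfies*
$$d_s\le\omega_f(x,2^{-s}),\qquad|d_{s+1}-d_s|\le b_{v_s},\qquad d_s/b_{v_s}\to\infty.$$

*Proof.* For integers $s\ge1$ put $\beta_s=2^s\mu(\{g>2^s\})^{1/n}$. Then
$$\sum_s\beta_s^n\le2\int g^n\,d\mu,\qquad\beta_s\le2\int_{2^{s-1}}^{2^s}\mu(\{g>t\})^{1/n}\,dt.\tag{8}$$
Let $F_s$ be the closure of $\{g\le2^s\}$. These sets increase with $s$. By continuity, $f$ is $2^{s+1}$-Lipschitz on $F_s$.

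Choose $s_0$ so that for $s\ge s_0$ we have $F_s\ne\emptyset$, $2^{-s}\le r_0$ and $\beta_s<\kappa^{1/n}/3$. By the lower mass bound, no ball of radius $2^{-s}/3$ is contained in $\{g>2^s\}$. Hence
$$\rho_s(x):=\operatorname{dist}(x,F_s)\le2^{-s}/3\qquad(x\in X).$$

The $5r$-covering lemma gives a countable set $V_s\subset X\setminus F_s$ such that the balls $B(v,\rho_s(v)/10)$, $v\in V_s$, are disjoint, while the balls $B(v,\rho_s(v)/2)$ cover $X\setminus F_s$. We regard different $V_s$ as disjoint index sets. For $v\in V_s$, choose a point $z_v\in F_s$ nearest to $v$, and set
$$p_v=f(z_v),\qquad b_v=36\cdot2^s\rho_s(v).$$
The disjoint balls lie in $\{g>2^s\}$, so $\varepsilon_s\le360\,\kappa^{-1/n}\beta_s$. Together with (8), this proves (i).

Since $\sum_vb_v^n<\infty$, the set
$$Z=\bigcup_{L\in\mathbb N}\ \bigcap_{k\ge s_0}\ \bigcup_{s\ge k}\ \bigcup_{v\in V_s}\overline B(p_v,Lb_v)$$
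is $\mathcal H^n$-null. Define
$$X'=X\setminus\Big(f^{-1}(Z)\cup\bigcup_sF_s\Big).$$
If $\mu(E)=0$, then $\mathcal H^n(E)=0$, by outer regularity, the lower mass bound and the $5r$-covering lemma. Each Lipschitz image $f(E\cap F_s)$ is therefore $\mathcal H^n$-null. This proves (ii).

For $x\in X'$, choose $v_s\in V_s$ with $d(x,v_s)\le\rho_s(v_s)/2$. Then $\frac12\rho_s(v_s)\le\rho_s(x)\le\frac32\rho_s(v_s)$, and
$$d(x,z_{v_s})\le\tfrac32\rho_s(v_s)\le3\rho_s(x)\le2^{-s}.$$
This gives the first assertion of (iii). As $\rho_{s+1}\le\rho_s$, we also have
$$d(z_{v_s},z_{v_{s+1}})\le6\rho_s(x)\le9\rho_s(v_s).$$
Both points lie in $F_{s+1}$, so $d_Y(p_{v_s},p_{v_{s+1}})\le b_{v_s}$. This gives the second assertion. The third holds because $f(x)\notin Z$. ∎

Fix such a chain for each $x\in X'$, and write
$$u_s=\log(1/d_s),\qquad a_s=b_{v_s}/d_s.$$
Both are finite for large $s$. By (iii), $u_s\to\infty$, $a_s\to0$, and $|d_{s+1}/d_s-1|\le a_s$ when $d_s>0$. Consequently
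$$|u_{s+1}-u_s|\le2a_s\quad\text{whenever }a_s\le\tfrac12.\tag{9}$$
In particular, $u_s=o(s)$.

## 4. Proof of Theorem 6

By Lemma 7(ii), we may assume that $E\subset X'$.

### Part (a)

For $k\ge s_0$, let
$$E_k=\{x\in E:\ a_s\le\tfrac12\text{ and }u_s\le s\text{ for all }s\ge k\}.$$
These sets increase to $E$. Put $\delta_k=\psi(2^{-k})$. We claim that
$$\mathcal C_{2\delta_k}(f(E_k))\le C_n\kappa^{-1}\Gamma(g,\psi)^n.\tag{10}$$
This suffices. Indeed, the same bound then holds for $\mathcal C_{2\delta_k}(f(E_j))$ whenever $j\le k$. We let $k\to\infty$, use (7), and then let $j\to\infty$.

To prove (10), assume $E_k\ne\emptyset$, so that all $\varepsilon_s$ are positive. Given $r>0$, put $U=\ell_\psi(r)$ and define $N$ by $2^{-N}\le r<2^{1-N}$. Take $r$ so small that $N>k$ and $U\ge3k$.

For $x\in E_k$ we have $d_N\le\psi(r)$. By (9),
$$U\le u_N\le k+2\sum_{s=k}^{N-1}a_s,\qquad\text{so}\qquad\sum_{s=k}^{N-1}a_s\ge\frac U3.\tag{11}$$
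Set
$$T=\sum_{s=k}^{N-1}\varepsilon_s,\qquad t_s=\frac{U\varepsilon_s}{6T}.$$
Then $\sum_{s=k}^{N-1}t_s=U/6$. Lemma 7(i) gives $T\le720\,\kappa^{-1/n}\Lambda_g(r)$.

For $k\le s<N$, $v\in V_s$ and integers $i\ge0$, let $B_{v,i}$ be the closed ball with centre $p_v$ and radius $\min\{\delta_k,\ b_v/(2^it_s)\}$. If $x\in E_k$ and $a_s>2^it_s$, then $f(x)\in B_{v_s,i}$, because also $d_s\le\delta_k$.

For all $a\ge0$ and $t>0$, summing a geometric series shows that
$$a\le t+\sum_{i\ge0}2^it\,\mathbf 1_{\{a>2^it\}}.$$
Apply this with $a=a_s$ and $t=t_s$, and use (11). We obtain
$$\sum_{s=k}^{N-1}\sum_{v\in V_s}\sum_{i\ge0}\frac{6\cdot2^it_s}U\,\mathbf 1_{B_{v,i}}\ge1\quad\text{on }f(E_k).$$
This is a weighted cover, and therefore
$$\mathcal C_{2\delta_k}(f(E_k))\le\frac{6\cdot2^n}U\sum_{i\ge0}2^{i(1-n)}\sum_{s=k}^{N-1}t_s^{1-n}\varepsilon_s^n=\frac{2^n}{1-2^{1-n}}\left(\frac{6T}U\right)^n\le\frac{C_n}\kappa\left(\frac{\Lambda_g(r)}{\ell_\psi(r)}\right)^n.$$
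Taking the lower limit as $r\to0$ proves (10). ∎

### Part (b)

Fix $x\in E$. All sums along its chain start at a sufficiently large index. Since $0<d_s\le\omega_f(x,2^{-s})$ for large $s$, and $\omega_f(x,\cdot)$ is nondecreasing, (6) implies
$$\sum_s(u_s/s)^n=\infty.$$
Put $c=(n-1)/(12n)$, and call $s$ *fast* for $x$ if $a_s\ge c\,u_s/s$.

Let $H_s=u_s^ns^{1-n}$. For large $s$, (9) and the mean value theorem give
$$\begin{aligned}H_{s+1}-H_s&\le3n\,a_s\Big(\frac{u_s}s\Big)^{n-1}-\frac{n-1}2\Big(\frac{u_s}s\Big)^n\\&\le3n\,a_s\Big(\frac{u_s}s\Big)^{n-1}\mathbf 1_{\{s\text{ fast}\}}-\frac{n-1}4\Big(\frac{u_s}s\Big)^n.\end{aligned}$$
Summing and using $H_s\ge0$, we conclude that
$$\sum_{s\text{ fast}}a_s(u_s/s)^{n-1}=\infty.\tag{12}$$

We now define a family of weighted balls that does not depend on $x$. For $v\in V_s$ and an integer $i\ge1$, call $(v,i)$ *admissible* if $ie^{-i}\le(e/c)\,s\,b_v$. To such a pair assign
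$$B'_{v,i}=\overline B(p_v,e^{-i}),\qquad c_{v,i}=e^ib_v(i/s)^{n-1}.$$
Consecutive terms of the sequence $ie^{-i}$ have ratio at most $2/e<1$. Hence, for each $v\in V_s$,
$$\sum_{i:\,(v,i)\text{ admissible}}c_{v,i}e^{-in}=b_vs^{1-n}\sum_{i:\,(v,i)\text{ admissible}}(ie^{-i})^{n-1}\le C_nb_v^n.$$
By Lemma 7(i), the sum of $c_{v,i}(\operatorname{diam}B'_{v,i})^n$ over all admissible pairs is finite.

Let $s$ be large and fast for $x$. Put $v=v_s$ and $i=\lfloor u_s\rfloor\ge1$. Then $f(x)\in B'_{v,i}$ and
$$c\,i/s\le a_s\le e^{i+1}b_v.$$
So $(v,i)$ is admissible, and $a_s(u_s/s)^{n-1}\le e\,2^{n-1}c_{v,i}$. Different values of $s$ give different pairs, and $u_s\to\infty$. Thus (12) shows that, for every $i_0$,
$$\sum_{(v,i)\text{ admissible},\ i\ge i_0}c_{v,i}\mathbf 1_{B'_{v,i}}=\infty\quad\text{on }f(E).$$
We can multiply all the weights by an arbitrarily small positive number and still have a weighted cover. Therefore $\mathcal C_\delta(f(E))=0$ for every $\delta>0$, and (7) completes the proof. ∎

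## 5. Examples with gradient in $L^n$

We use the nested annuli construction of [MM, §5] and [KMZ, §4]. Here the radial profiles are cut from the rearrangement of the prescribed function $g$.

**Proposition 8.** *Let $0\le g\in L^n(\mathbb R^n)$ with $\Lambda_g(0+)=\infty$, and let $a>0$. There are a compactly supported continuous $f\in W^{1,n}(\mathbb R^n;\mathbb R^n)$ satisfying (3), a Cantor set $K\subset\partial\mathbb B^n$ with $f(K)=[-a,a]^n$, and a constant $C$ such that*
$$|f(x)-f(z)|\le C\exp\big(-c_n\Lambda_g(r)/a\big)\quad\text{whenever }|x-z|\le r\le1.\tag{13}$$

*Proof.* In this proof, $C$ may depend on $n$, $g$ and $a$. Let $G(|x|)$ be the symmetric decreasing rearrangement of $g$. Since
$$\alpha_n\tau^nG(\tau)^n\le\int_{B(0,\tau)}G(|x|)^n\,dx,$$
the function $\tau G(\tau)$ is bounded and tends to $0$ as $\tau\to0$.

Put $I(r)=\int_r^1G$. The interval $\{\tau:G(\tau)>t\}$ has length $(|\{g>t\}|/\alpha_n)^{1/n}$. Hence
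$$\alpha_n^{-1/n}\Lambda_g(r)=\int_0^\infty\big(\min\{G(\tau),1/r\}-1\big)_+\,d\tau\le I(r)+C.\tag{14}$$
In particular, $I(0+)=\infty$.

*Construction.* Let $A=a\sqrt n$, $\theta=2^{-n-1}$ and $\tau_0=1$. Choose $\tau_k\in(0,\theta\tau_{k-1})$ successively so that
$$\int_{\tau_k}^{\theta\tau_{k-1}}G=A.$$
Put $r_k=2^{-k}\tau_k$ and $R_k=2^{-k}\theta\tau_{k-1}=2^{-n-2}r_{k-1}$.

We choose points $x_\nu\in\partial\mathbb B^n$ indexed by finite words $\nu$ in the alphabet $\{-1,1\}^n$, starting from any $x_\emptyset$. If $\nu$ has length $k-1$, place its $2^n$ children on the sphere at distances $j2^{-n}r_{k-1}$ from $x_\nu$, for $0\le j<2^n$. The closed balls of radius $R_k$ around the children are disjoint and lie in $B(x_\nu,r_{k-1})$.

For $k\ge1$ define
$$\varphi_k(\rho)=\frac1A\int_{\tau_k}^{\theta\tau_{k-1}}G(\tau)\mathbf 1_{\{\tau>2^k\rho\}}\,d\tau,\qquad f_k(x)=a2^{-k}\sum_{|\nu|=k}\varphi_k(|x-x_\nu|)\,\nu_k,$$
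where $\nu_k\in\{-1,1\}^n$ is the last letter of $\nu$. The function $\varphi_k$ is Lipschitz, equals $1$ on $[0,r_k]$, and vanishes on $[R_k,\infty)$. Since $|f_k|\le A2^{-k}$, the series $f=\sum_kf_k$ converges uniformly.

The set $K=\bigcap_k\bigcup_{|\nu|=k}\overline B(x_\nu,R_k)$ is a Cantor subset of the sphere. Its point with address $(\nu_1,\nu_2,\dots)$ is mapped to $a\sum_k2^{-k}\nu_k$. Thus $f(K)=[-a,a]^n$.

*The derivative.* Almost everywhere on each annulus $r_k<|x-x_\nu|<R_k$ with $|\nu|=k$, we have
$$|Df_k(x)|=G(2^k|x-x_\nu|).$$
Elsewhere $Df_k=0$ almost everywhere. There are $2^{nk}$ such annuli, so scaling gives
$$|\{|Df_k|>t\}|=|\{\xi\in\mathbb R^n:\ \tau_k<|\xi|<\theta\tau_{k-1},\ G(|\xi|)>t\}|.$$
The annuli of all generations are disjoint, and so are the intervals $(\tau_k,\theta\tau_{k-1})$. Hence $\sum_kf_k$ converges in $W^{1,n}$, and (3) holds.

*The modulus.* Suppose $r_{k+1}<r\le r_k$ and $|x-z|\le r$. Since $\operatorname{Lip}f_i\le G(\tau_i)\le C/\tau_i$,
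$$|f(x)-f(z)|\le Cr_k\sum_{i\le k}\tau_i^{-1}+2A\sum_{i>k}2^{-i}\le C2^{-k}.$$
On the other hand, because $\tau G(\tau)\to0$,
$$I(r)\le I(r_{k+1})=(k+1)A+\sum_{i=0}^k\int_{\theta\tau_i}^{\tau_i}G+\int_{2^{-k-1}\tau_{k+1}}^{\tau_{k+1}}G=Ak+o(k).$$
By (14), $\Lambda_g(r)\le2\alpha_n^{1/n}\sqrt n\,ak+C$. This proves (13). ∎

**Corollary 9.** *If $0\le g\in L^n(\mathbb R^n)$ and $\Gamma(g,\psi)>0$, then some $f\in W^{1,n}(\mathbb R^n;\mathbb R^n)$ with modulus $\psi$ satisfies (3) and maps a Cantor subset of $\partial\mathbb B^n$ onto a cube.*

*Proof.* Choose $0<\gamma<\Gamma(g,\psi)$. For small $r$ we have $\Lambda_g(r)\ge\gamma\ell_\psi(r)$, so $\Lambda_g(0+)=\infty$. Apply Proposition 8 with $a=c_n\gamma$, where $c_n$ is the constant in (13). Then $|f(x)-f(z)|\le C\psi(|x-z|)$ at small distances. Since $f$ is bounded, this holds at all distances with a larger $C\ge1$. The mapping $f/C$ has the required properties. ∎

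If $0<\Gamma(g,\psi)<\infty$, take $\gamma=\Gamma(g,\psi)/2$ in this proof. Before division by $C$, the mapping $f$ has modulus $C\psi$ and satisfies
$$\mathcal H^n(f(K))\ge c_n\Gamma(g,\psi)^n\ge c_n\Gamma(|Df|,C\psi)^n.$$
So Theorem 2 is sharp up to the value of $C_n$.

## 6. Examples with gradient outside $L^n$

**Proposition 10.** *Let $0\le g\in L^1(\mathbb R^n)\setminus L^n(\mathbb R^n)$, and let $\psi$ be a modulus with $\psi(r)/r\to\infty$ as $r\to0$. Then some $f\in W^{1,1}(\mathbb R^n;\mathbb R^n)$ with modulus $\psi$ satisfies (3) and fails (N).*

*Proof.* For integers $s\ge0$, put $m_s=|\{2\cdot4^s<g\le2\cdot4^{s+1}\}|$. Then
$$\sum_s4^sm_s<\infty,\qquad\sum_s4^{ns}m_s=\infty.$$
Let $\Theta(x)=x$ for $|x|\le1$, and $\Theta(x)=(2-|x|)_+\,x/|x|$ otherwise. This mapping is $1$-Lipschitz.

A *bump* of height $\eta$ and level $s$ at $x_0$ is the mapping $x\mapsto\eta\,\Theta(4^s(x-x_0)/\eta)$. It is $4^s$-Lipschitz and bounded by $\eta$. It equals $4^s(x-x_0)$ on its *core* $\overline B(x_0,\eta4^{-s})$, and it vanishes outside its *carrier* $B(x_0,2\eta4^{-s})$.

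We construct mappings $f_0,f_1,\dots$. Each $f_k$ is a finite sum of bumps with disjoint carriers and a common height $\eta_k\le2^{-k}$. Its levels lie in a finite set $J_k$, where $\max J_k<\min J_{k+1}$. Let $K_k$ be the union of its cores, let $U_k$ be the union of its carriers, and put $S_k=f_0+\dots+f_k$. For a fixed cube $Q$, we require:

1. The union $W_s$ of the carriers of level $s$ has measure at most $m_s$.
2. The mapping $f_k$ has modulus $2^{-k-1}\psi$.
3. We have $S_k(K_k)\supset Q$, and $\overline{U_k}\subset U_{k-1}$ if $k\ge1$.

Once $J_k$ is fixed, requirement 2 holds whenever $\eta_k$ is small enough. Indeed, $f_k$ has modulus $\min\{2\eta_k,4^{\max J_k}r\}$, and $\psi(r)/r\to\infty$.

For $f_0$, take a single bump of sufficiently small height and of a level $s$ with $m_s>0$. Let $Q\subset B(0,\eta_0)$ be a closed cube. There is $C_1$ such that, for $0<\eta\le1$, every $\eta/2$-separated subset of $Q$ has at most $C_1\eta^{-n}$ points.

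Suppose $S_{k-1}$ has been constructed, and let $L$ be its Lipschitz constant. Choose a finite set $J_k$ beyond $J_{k-1}$ such that
$$4^s\ge10L\quad(s\in J_k),\qquad\sum_{s\in J_k}4^{ns}m_s\ge2^{n+1}\alpha_nC_1.$$
For small $\eta=\eta_k$, take a maximal $\eta/2$-separated set $\{y_i\}\subset Q$. Choose $x_i\in K_{k-1}$ with $S_{k-1}(x_i)=y_i$.

Requirement 1 allows $\lfloor4^{ns}m_s/(2^n\alpha_n\eta^n)\rfloor$ bumps of level $s$. Summed over $J_k$, this is at least $2C_1\eta^{-n}-\#J_k$, which exceeds $C_1\eta^{-n}$ for small $\eta$. So we can place at each $x_i$ a bump of height $\eta$ and of some level $s_i\in J_k$ while respecting requirement 1. Let $f_k$ be their sum.

The carriers are disjoint, because $|x_i-x_j|\ge\eta/(2L)$ for $i\neq j$ and their radii are at most $\eta/(5L)$. For small $\eta$, their closures lie in $U_{k-1}$, since $K_{k-1}$ is a compact subset of that open set.

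Given $y\in Q$, choose $i$ with $|y-y_i|\le\eta/2$. The mapping
$$x\mapsto x_i+4^{-s_i}\big(y-S_{k-1}(x)\big)$$
is a contraction of the core $\overline B(x_i,\eta4^{-s_i})$ into itself. Its fixed point satisfies $S_k(x)=y$. This proves requirement 3 and completes the induction.

The series $f=\sum_kf_k$ converges uniformly and in $W^{1,1}$, and $f$ has modulus $\psi$. Almost everywhere, $|Df|\le\sum_s4^s\mathbf 1_{W_s}$. The terms with $2\cdot4^s\le t$ contribute less than $t$, so
$$|\{|Df|>t\}|\le\sum_{2\cdot4^s>t}m_s\le|\{g>t\}|.$$
Finally, $K=\bigcap_k\overline{U_k}$ is a null set, because $|U_k|\le\sum_{s\in J_k}m_s\to0$. Requirement 3, compactness and uniform convergence give $f(K)\supset Q$. ∎

## 7. Proofs of Theorems 3, 4 and 1

**Proof of Theorem 3.** If (i) holds, then (3) gives $|Df|\in L^n$ and $\Gamma(|Df|,\psi)=0$, so Theorem 2 applies.

Suppose (ii) holds. Subdividing a segment $[x,z]\subset\Omega$ gives $|f(x)-f(z)|\le\lceil|x-z|/r\rceil\psi(r)$ for every $r>0$. Thus $f$ is locally Lipschitz and satisfies (N).

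If neither condition holds, a counterexample is given by Corollary 9 when $g\in L^n$, and by Proposition 10 when $g\notin L^n$. ∎

**Proof of Theorem 4.** We use Hardy's inequalities: for $1<q<\infty$, the operators
$$\phi\mapsto\frac1\tau\int_0^\tau\phi(\xi)\,d\xi\qquad\text{and}\qquad\phi\mapsto\int_\tau^\infty\phi(\xi)\,\frac{d\xi}\xi$$
are bounded on $L^q(0,\infty)$. Note also that $(\sigma')^{1-q}=w$.

*Sufficiency.* Put $\varepsilon(s)=e^s|\{|Df|>e^s\}|^{1/n}$. Define $\phi(\sigma(s))=\varepsilon(s)/\sigma'(s)$ for $s\ge0$, and $\phi=0$ on $(0,1)$. By (4),
$$\int_0^\infty\phi^q\,d\tau=\int_0^\infty\varepsilon^qw\,ds<\infty.$$
Also $\Lambda_{|Df|}(e^{-s})=\int_0^s\varepsilon=\int_0^{\sigma(s)}\phi$. The first Hardy inequality gives
$$\int_0^\infty\left(\frac{\Lambda_{|Df|}(e^{-s})}{\sigma(s)}\right)^q\sigma'(s)\,ds<\infty.$$
Comparison with (5) shows that $\Gamma(|Df|,\psi)=0$. Theorem 2 gives (N).

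*Necessity.* Suppose (5) fails. Define a nondecreasing function $U$ on $[1,\infty)$ by $U(\sigma(s))=\ell_\psi(e^{-s})$. Then $U(\tau)/\tau\in L^q(1,\infty)$. The function
$$h(\tau)=\int_\tau^\infty U(\xi)\,\xi^{-2}\,d\xi\qquad(\tau\ge1)$$
is finite by Hölder's inequality, continuous and nonincreasing. It belongs to $L^q(1,\infty)$ by the second Hardy inequality, and $h(\tau)\ge U(\tau)/\tau$.

Now put $\varepsilon(s)=h(\sigma(s))\sigma'(s)$. This function is continuous, bounded and nonincreasing, and $\int_0^\infty\varepsilon^qw=\int_1^\infty h^q<\infty$. Since $w\ge1$ and $q\le n$, we also have $\int_0^\infty\varepsilon^n<\infty$.

Choose a radial function $g\ge0$ with distribution
$$|\{g>t\}|^{1/n}=\begin{cases}\varepsilon(0),&0<t\le1,\\ \varepsilon(\log t)/t,&t\ge1.\end{cases}$$
This is possible because the right side is continuous, nonincreasing and tends to zero. Then $g\in L^n$, and every mapping satisfying (3) satisfies (4). When $\sigma(s)\ge2$,
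$$\Lambda_g(e^{-s})=\int_1^{\sigma(s)}h\ge(\sigma(s)-1)\,h(\sigma(s))\ge\tfrac12\ell_\psi(e^{-s}).$$
Hence $\Gamma(g,\psi)\ge\frac12$, and Corollary 9 supplies the required mapping. ∎

**Proof of Theorem 1.** Take $q=n$ and $w=1$ in Theorem 4. Then (4) holds for every $W^{1,n}$ mapping, and (5) is equivalent to (2). Since (N) is a local property, (a) implies (b). The last assertion of Theorem 4 shows that (c) implies (a).

To see that (b) implies (c), let $P(x)=x$ for $|x|\le1$ and $P(x)=x/|x|^2$ for $|x|\ge1$. This mapping is $1$-Lipschitz. If $f$ is as in (c), its extension by reflection $f\circ P$ belongs to $W^{1,n}(B(0,2);\mathbb R^n)$ and has modulus $\psi$. Apply (b) to the null set $\partial\mathbb B^n$. ∎
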